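# Quillen metrics and the Weil–Petersson current on Douady spaces of Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularities of the Quillen metric of every hermitian vector bundle on a flat, generically smooth family of compact subspaces of a Kähler manifold. The base may have any dimension, the total space may be singular, and nothing is assumed projective. On a fixed modification of the base, the singularities are logarithmic, with explicit rational coefficients and a Hölder continuous remainder. For the virtual bundle that gives the Weil–Petersson current no modification is needed, and we find the optimal Hölder exponent in terms of the multiplicity of the fibre. The main tool is a Riemann–Roch formula over a disc.

## 1. Introduction

### Setting

Let $(Z,\omega_Z)$ be a Kähler manifold and $S$ a reduced complex space. Let $\mathcal X\subset Z\times S$ be a closed subspace such that $f:\mathcal X\to S$ is proper and flat, with fibres $X_s$ of pure dimension $n$. We assume that the locus $S'$ of smooth fibres is dense. If $S$ is not compact, we work over a relatively compact open subset.

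The main example is a component of the Douady space of $Z$. Taking graphs, the setting also includes every proper, flat, generically smooth map from a Kähler manifold.

For a virtual hermitian holomorphic bundle $E$ on $Z$, put $\lambda(E)=\det Rf_*E$. This is a line bundle on $S$, compatible with base change. Over $S'$ it carries the Quillen metric $h^Q$ defined by $\omega_Z|_{X_s}$:
$$\log\|\cdot\|_Q^2=\log\|\cdot\|^2_{L^2}-\zeta'(0),\qquad \zeta(z)=\sum_q(-1)^q q\operatorname{Tr}\Box_q^{-z}.$$
Zero eigenvalues are omitted. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and normalize the Weil–Petersson current as $\omega^{WP}=f_*\omega_Z^{\wedge(n+1)}$.

### Previous results

Axelsson and Schumacher [AS] take $Z$ projective, $L$ very ample, $\omega_Z=c_1(L,h)$, and the virtual bundle $\xi=(L-\mathcal O)^{\otimes(n+1)}$. Their main theorem shows that, on a modification of $S$,
$$\omega^{WP}=c_1(\lambda(\xi),h^Q)+\sum\gamma_j[B_j]$$
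with undetermined $\gamma_j\ge0$. It also compares $\lambda(\xi)$ with a second extension, up to a boundary divisor and a flat bundle.

For this bundle in the algebraic case, more follows from the literature. The bundle $\lambda(\xi)$ is a Deligne pairing [Du, BSW], the two metrics are compatible [BS], and the Deligne metric is continuous [Mo]. I therefore do not count $\gamma_j=0$ in the algebraic case as new.

Potentials of $\omega^{WP}$ are continuous by [Va]. For the Fubini–Study metric, Yang [Ya] proves that they are Hölder continuous, and obtains the sharp exponent of the associated distance for hypersurfaces of given degree.

For general $E$, the main known result is Yoshikawa's theorem [Y1], which extends [Bi]. It treats a *compact smooth* Kähler manifold mapping to a *compact curve*, and it uses the Bismut–Lebeau embedding formula on that manifold. There are extensions to families of curves with singular total space [Er] and to semistable reductions of projective one-parameter families [Y2]. For algebraic families there is also a functorial Riemann–Roch isomorphism [EF1]. The recent paper [EF2] still assumes projectivity and, for non-isolated singularities, that the family extends over an algebraic curve.

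### New results

**Theorem A.** *There is a proper modification $\tau:\widehat S\to S$, depending only on the family, with $\widehat S$ smooth and $B=\tau^{-1}(S\setminus S')=\bigcup B_j$ a simple normal crossings divisor, such that the following holds. For every virtual hermitian bundle $E$ on $Z$ there are numbers $a_j(E)\in\mathbb Q$ with these properties.*

1. *If $\sigma$ is a local frame of $\tau^*\lambda(E)$ and $z_j$ is a local equation of $B_j$, then*
$$\log\|\sigma\|_Q^2=\sum_j a_j(E)\log|z_j|^2+\text{a Hölder continuous function}.$$
2. *The form $\Omega_E=[f_*(\operatorname{Td}(T_f)\operatorname{ch}(E))]^{(1,1)}$ on $\widehat S\setminus B$ is locally integrable on $\widehat S$ and has Hölder continuous local potentials. As currents,*
$$c_1(\tau^*\lambda(E),h^Q)=\Omega_E-\sum_j a_j(E)[B_j].$$
3. *The number $a_j(E)$ is given by formula (9) below, applied to a disc transverse to $B_j$. It is additive in $E$ and depends only on the classes $\operatorname{ch}_k(E)\in H^{2k}(Z,\mathbb Q)$ with $k\le n$.*

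**Theorem B.** *Let $s_0\in S$, and let $\mu$ be the largest multiplicity of the cycle $[X_{s_0}]$ at a point.*

1. *Suppose that $S$ is normal and that the forms $\operatorname{ch}_k(E)$ vanish for $k\le n$. An example is $E=\bigotimes_{j=0}^n(L_j-\mathcal O)$ for arbitrary hermitian line bundles $L_j$. Then $h^Q$ extends to a continuous metric on $\lambda(E)$ over $S$ itself, with curvature $f_*\operatorname{ch}_{n+1}(E)$. Near $s_0$ it is Hölder continuous with exponent $\min(1,2/\mu)$.*
2. *For $E=\xi=(L-\mathcal O)^{\otimes(n+1)}$ with $L$ globally generated, the same holds without normality. In particular, in the setting of [AS], $c_1(\lambda(\xi),h^Q)=\omega^{WP}$ on the reduced Douady component.*
3. *For every Kähler form $\omega_Z$, the current $\omega^{WP}$ has a potential of exponent $\min(1,2/\mu)$ near $s_0$. For every $n$ and every $\mu\ge2$, this exponent is optimal in all three statements.*

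On singular spaces, Hölder continuity refers to local embeddings.

**Theorem C** (Yoshikawa's formula for germs). *Let $X$ be a Kähler manifold, $f:X\to\Delta$ a proper flat map to a disc that is smooth over $\Delta^*$, and $E$ a hermitian bundle on $X$. Let $q:\widetilde X\to X$ be a smooth modification, isomorphic over $\Delta^*$, on which the image of $df$ is an invertible ideal $J=\mathcal O(-D)$. Put $U=\ker(q^*TX\to J)$. Then, for a frame $\sigma$ of $\lambda(E)$,*
$$\log\|\sigma\|_Q^2=\Big(\int_D\operatorname{Td}(U)\frac{\operatorname{Td}(J)-1}{c_1(J)}\,q^*\operatorname{ch}(E)\Big)\log|t|^2+\text{a Hölder continuous function}.$$

A non-projective base may contain no compact curves, so the reduction to [Y1] used in [AS] is not available. We replace it by Proposition 3. Its proof combines the Lefschetz argument for smoothing operators of Atiyah–Bott [AB] with an adiabatic limit, in the spirit of Bismut–Freed [BF].

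We use two results of [BGS].

* For a smooth proper locally Kähler family, $h^Q$ is smooth and has curvature $\Omega_E$.
* For an exact complex $K$ of hermitian bundles on a compact Kähler manifold $Y$, the logarithm of the squared Quillen norm of the canonical section is $\int_Y\operatorname{Td}(Y)\widetilde{\operatorname{ch}}(K)$. Here $\widetilde{\operatorname{ch}}$ is the Bott–Chern form, with the appropriate sign convention. This *anomaly formula* includes the case of a change of metric on a bundle.

## 2. Fibre integrals

**Lemma 1.** *Let $Y$ be a compact analytic subset of dimension $n$ in a complex manifold. Every closed real $(n+1,n+1)$-form $\Theta$ equals $dd^c\psi$ near $Y$, for some smooth real $(n,n)$-form $\psi$.*

*Proof.* Since $H^{2n+2}(Y,\mathbb R)=0$, we have $\Theta=d\gamma$ near $Y$ with $\gamma$ real. The set $Y$ has a basis of $(n+1)$-complete neighbourhoods, and on these $H^{p,q}_{\bar\partial}=0$ for $q>n$ (see [De]).

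Let $\gamma^{p,q}$ be the component of $\gamma$ with largest $q$. It is $\bar\partial$-closed and $q>n$, so it equals $\bar\partial\beta$. If $q\ge n+2$, replace $\gamma$ by $\gamma-d(\beta+\bar\beta)$, which lowers $q$. We arrive at $\gamma=\bar\partial\beta+\partial\bar\beta$ with $\beta$ of type $(n,n)$. Then $\Theta=\partial\bar\partial(\beta-\bar\beta)$. ∎

**Lemma 2.** *Let $(Y_s)$ be a proper flat family of purely $n$-dimensional subspaces of a complex manifold, over a reduced base. Let $\psi$ be a smooth $(n,n)$-form near $Y_{s_0}$, and let $\mu$ be the largest multiplicity of $[Y_{s_0}]$. Then $s\mapsto\int_{[Y_s]}\psi$ is Hölder continuous near $s_0$ with exponent $\min(1,2/\mu)$.*

*Proof.* We first prove an estimate for $k$-tuples $(w_j)$, $(w_j')$ in a bounded subset of $\mathbb C^p$. Suppose that, for every linear form $\ell$ of norm one, the coefficients of $\prod(x-\ell(w_j))$ and $\prod(x-\ell(w_j'))$ differ by at most $\delta$. We claim that, for $\phi\in C_c^\infty(\mathbb C^p)$,
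$$\Big|\sum\phi(w_j)-\sum\phi(w'_j)\Big|\le C_\phi\,\delta^{\min(1,2/k)}.\tag{1}$$

Let $p=1$. The case $k=1$ is trivial.

For $k=2$, write the pairs as $m\pm r$ and $m'\pm r'$, with $|r-r'|\le|r+r'|$. The function $\phi(m+r)+\phi(m-r)$ is even in $r$, so its gradient in $r$ is $O(|r|)$. Also $|r|+|r'|\le\sqrt2\,|r+r'|$. Hence the difference in (1) is $O(|m-m'|+|r^2-r'^2|)=O(\delta)$.

For $k\ge3$, let $P,P'$ be the two polynomials. We have $\sum\phi(w_j)=\frac1{2\pi}\int\log|P|\,\Delta\phi\,dA$. On the support of $\phi$,
$$\big|\log|P|-\log|P'|\big|\le\sum_{w\text{ a root of }PP'}\log\big(1+C\delta|x-w|^{-k}\big).$$
Each summand has integral $C'\delta^{2/k}$ over $\mathbb C$. This proves (1) for $p=1$, with $C_\phi\le C\|\phi\|_{C^2}$ for fixed support. (Compare the treatment of hypersurfaces in [Ya].)

For $p>1$, write $\phi(w)=\int\hat\phi(\eta)e^{i\operatorname{Re}\langle w,\eta\rangle}d\eta$. Apply the case $p=1$ to a cutoff of $e^{i|\eta|\operatorname{Re}x}$, with $\ell=\langle\cdot,\eta/|\eta|\rangle$. This gives (1) with $C_\phi\le C\int(1+|\eta|^2)|\hat\phi|$.

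Now fix $y\in Y_{s_0}$ and local coordinates at $y$. The linear projections $\pi$ to $\mathbb C^n$ whose kernel meets the tangent cone only in $0$ form a nonempty open set. By real analyticity, the corresponding forms $\pi^*dV$ span all constant $(n,n)$-forms. Choose finitely many that span. A partition of unity reduces the lemma to $\psi=\phi(z,w)\,dV(z)$, where $z=\pi$ and $\phi$ has small support.

Flat families give analytic families of cycles [Ba]. So, near $y$, the cycle $[Y_s]$ is a branched cover of a $z$-polydisc of degree $k=\operatorname{mult}_y[Y_{s_0}]\le\mu$, and the symmetric functions of its branches $w_j(s,z)$ are holomorphic in $(s,z)$. Apply (1) with $\delta=C|s-s'|$ and integrate over $z$. ∎

## 3. A Riemann–Roch formula over a disc

In this section $(X,\omega)$ is a Kähler manifold of dimension $n+1$, the map $f:X\to\Delta$ is proper, flat and smooth over $\Delta^*$, and $E$ is a hermitian bundle on $X$. Shrink $\Delta$ so that
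$$R^qf_*E=\mathcal O^{r_q}\oplus T^q,$$
with $T^q$ supported at $0$. We write $dA$ for Lebesgue measure in the coordinate $t$.

A *$(1,0)$-connection* is a connection whose $(0,1)$-part is $\bar\partial$. Its curvature has no $(0,2)$-part. Chern–Simons transgression therefore gives the following fact.

**(T)** Let $\nabla,\nabla'$ be $(1,0)$-connections on a bundle over an $N$-dimensional complex manifold, and let $\eta$ be a sum of closed $(p,p)$-forms. The top-degree part of $(\operatorname{Td}(\nabla')-\operatorname{Td}(\nabla))\eta$ is $d\theta$, where the transgression form $\theta$ has type $(N,N-1)$. Hence $\int\varphi\,d\theta=-\int\bar\partial\varphi\wedge\theta$ whenever $\varphi\theta$ has compact support. If both connections preserve a subbundle, then $\theta$ depends only on the connections induced on the subbundle and the quotient.

Call a $(1,0)$-connection on $TX$ *adapted* over an open subset of $\Delta^*$ if, over that subset, $\nabla df=0$ and $\nabla$ induces the Chern connection on $T_f=\ker df$.

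**Proposition 3.** *Let $\varphi\in C_c^\infty(\Delta)$ be holomorphic near $0$, and put $\Sigma=\operatorname{supp}\bar\partial\varphi$. Let $\sigma$ be a frame of $\lambda(E)$ on $\Delta$, and let $\nabla$ be adapted near $\Sigma$. Then*
$$\frac1\pi\int_\Delta\varphi_{\bar t}\;\partial_t\log\|\sigma\|_Q^2\,dA=\int_X\varphi\,\operatorname{Td}(TX,\nabla)\operatorname{ch}(E).\tag{2}$$

The proof occupies the rest of this section.

### Step 0. Notation

On $A^{0,\bullet}(X_t,E)$, $t\neq0$, let $v$ be the fibrewise $\bar\partial$-operator and $\Box_t=vv^*+v^*v$. Put $H=v^*\Box_t^{-1}$, extended by zero on harmonic forms. The dimensions of the harmonic spaces are constant on $\Delta^*$. So $H$ is a smooth family of classical pseudodifferential operators of order $-1$.

Let $\nu$ be the horizontal lift of $\partial_t$. We identify families of forms on the fibres with forms on $X$ killed by contraction with $\bar\nu$. For such forms $\alpha,\beta$,
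$$\bar\partial(\alpha+d\bar t\wedge\beta)=v\alpha+d\bar t\wedge(D''\alpha-v\beta).$$
This defines an operator $D''$ that commutes with $v$. Define $D'$ by
$$\partial_t\langle\alpha,\beta\rangle_t=\langle D'\alpha,\beta\rangle_t+\langle\alpha,D''\beta\rangle_t.$$
The operators $D'$ and $D''$ have first order, with scalar principal parts $\nu$ and $\bar\nu$. Taking adjoints in $[D'',v]=0$ gives $[D',v^*]=0$. The commutator $W=[D',v]$ is a fibrewise differential operator.

For $\varepsilon>0$, put $\omega_\varepsilon=\omega+\rho_\varepsilon(t)\,i\,dt\wedge d\bar t$. Here $\rho_\varepsilon>0$ equals $\varepsilon^{-2}$ near $\operatorname{supp}\varphi$ and grows fast enough at $\partial\Delta$ to make $\omega_\varepsilon$ complete. The fibre metrics and $\nu$ do not depend on $\varepsilon$.

Near $\Sigma$, set $m=1+\varepsilon^2|\nu|_\omega^2$ and write forms as $\alpha+\varepsilon^{-1}d\bar t\wedge\beta$. The squared $L^2$-norm is a constant multiple of $\int(\langle m\alpha,\alpha\rangle_t+\langle\beta,\beta\rangle_t)\,dA$. Thus, acting on columns $(\alpha,\beta)$,
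$$\bar\partial=\begin{pmatrix}v&0\\ \varepsilon D''&-v\end{pmatrix},\qquad
\bar\partial^*=\begin{pmatrix}m^{-1}v^*m&-\varepsilon m^{-1}D'\\0&-v^*\end{pmatrix}.\tag{3}$$

Let $\nabla^\varepsilon$ denote the Chern connection of $\omega_\varepsilon$, coupled to $E$ where needed. Apply both (3) and the Kähler formula $\bar\partial^*=-\sum g^{j\bar k}\iota(\partial_{\bar k})\nabla^\varepsilon_j$ to $d\bar t\wedge\gamma$. Since $\nabla_j^\varepsilon d\bar t=0$, we obtain, for every form $\gamma$,
$$(\nabla^\varepsilon_\nu\gamma)|_{X_t}=D'(\gamma|_{X_t}).\tag{4}$$

Choose $\bar\partial$-closed forms $e_i$ on $X$ representing bases of the free summands $\mathcal O^{r_q}$. Replace $e_i$ by $e_i-\bar\partial(\rho He_i)$, where $\rho\in C_c^\infty(\Delta^*)$ equals $1$ near $\Sigma$. Then, for $t$ near $\Sigma$, the $e_i|_{X_t}$ form a basis of the harmonic forms. Write the harmonic projection of $\gamma|_{X_t}$ as $\sum_i c_{i,t}(\gamma)\,e_i|_{X_t}$.

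### Step 1. A Lefschetz formula

On $A^{0,\bullet}(X,E)$ define $\kappa=\varphi+\kappa_1+\kappa_2$, where
$$\kappa_1\gamma=\bar\partial\varphi\wedge H(\gamma|_{X_t}),\qquad
\kappa_2\gamma=-\frac1\pi\int\varphi_{\bar t}(t)\sum_i c_{i,t}(\gamma)\frac{e_i}{f-t}\,dA(t).$$
By the Cauchy formula and the fibrewise Hodge decomposition,
$$\bar\partial\kappa\gamma=\varphi\bar\partial\gamma+\bar\partial\varphi\wedge\Big(\gamma-vH\gamma-\sum c_{i,t}(\gamma)e_i\Big)=\varphi\bar\partial\gamma+\bar\partial\varphi\wedge Hv\gamma=\kappa\bar\partial\gamma .$$
So $\kappa$ acts on $H^q(X,E)=\mathcal O(\Delta)^{r_q}\oplus T^q$.

For $g\in\mathcal O(\Delta)$ we have $\kappa_1(ge_i)=0$ and $\kappa_2(ge_i)=-\varphi ge_i$. Hence $\kappa$ kills the free summand.

If $\gamma$ represents a torsion class, then all $c_{i,t}(\gamma)$ vanish, so $\kappa\gamma=\varphi\gamma$ near $X_0$. The group $H^q(X,E)$ injects into the stalk $(R^qf_*E)_0$. Hence $\kappa$ acts on $T^q$ as multiplication by the germ of $\varphi$.

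Let $\Box$ be the Dolbeault Laplacian of $\omega_\varepsilon$. Fix an even cutoff function $\rho_0\geq 0$ on $\mathbb R$, equal to $1$ near $0$, and put
$$R_u=F_u(\sqrt\Box),\qquad F_u(x)=C_u\int\rho_0(r)e^{-r^2/4u}\cos(rx)\,dr,\qquad F_u(0)=1.$$
By finite propagation speed [CGT], $R_u$ has a smooth, properly supported kernel. As $u\to0$, this kernel has the usual local heat expansion.

The function $G_u(x)=(1-F_u(x))/x^2$ also has compactly supported Fourier transform. So $\bar\partial^*G_u(\sqrt\Box)$ acts on all smooth forms and is a homotopy between $1$ and $R_u$. Thus $R_u\kappa$ and $\kappa$ induce the same map on cohomology.

The operator $R_u\kappa$ has a smooth kernel, because $f$ is a submersion over $\Sigma$. In the second variable, this kernel is supported in a fixed compact set $K$. Hence $R_u\kappa$ factors through $L^2(K)$. It has the same nonzero eigenvalues, with multiplicities, as the induced trace class operator on $L^2(K)$. By Lidskii's theorem, its trace is the sum of these eigenvalues.

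By Riesz theory, the generalized eigenspace of each nonzero eigenvalue is a finite-dimensional direct summand of the Dolbeault complex. Its Euler characteristic can therefore be computed on cohomology. Put $l=\sum(-1)^q\dim T^q$, and let $\operatorname{Tr}_s$ denote the alternating trace. For all $u,\varepsilon>0$ we get
$$l\,\varphi(0)=\operatorname{Tr}_s(R_u\varphi)+\operatorname{Tr}_s(R_u\kappa_1)+\operatorname{Tr}_s(R_u\kappa_2).\tag{5}$$
We now let $u\to0$ first, and then $\varepsilon\to0$.

### Step 2. The index term

By the local index theorem for Kähler manifolds [BGV, Ch. 4],
$$\lim_{u\to0}\operatorname{Tr}_s(R_u\varphi)=\int_X\varphi\operatorname{Td}(\nabla^\varepsilon)\operatorname{ch}(E).$$
Near $\Sigma$, in the splitting $T_f\oplus\mathbb C\nu$,
$$\nabla^\varepsilon=\begin{pmatrix}\nabla^{T_f}&\bar\partial\nu\\-(\bar\partial\nu)^*&d+\partial\log m\end{pmatrix}.$$
The adjoint is taken for $\omega_\varepsilon$, so it is $O(\varepsilon^2)$. Thus $\nabla^\varepsilon$ converges smoothly near $\Sigma$ to an adapted connection. In particular $\nabla^\varepsilon df\to0$ there. By (T),
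$$\lim_{\varepsilon\to0}\lim_{u\to0}\operatorname{Tr}_s(R_u\varphi)=\int_X\varphi\operatorname{Td}(\nabla)\operatorname{ch}(E).\tag{6}$$

### Step 3. The $L^2$ term

The operator $\kappa_2$ is an integral of operators of finite rank, so
$$\operatorname{Tr}_s(R_u\kappa_2)=-\frac1\pi\int\varphi_{\bar t}\sum_i(-1)^{\deg e_i}\,c_{i,t}\Big(R_u\frac{e_i}{f-t}\Big)dA.$$
We claim that, for a smooth form $e$ and uniformly for $x\in f^{-1}(\Sigma)$,
$$\lim_{u\to0}R_u\Big(\frac e{f-f(x)}\Big)(x)=\Big(\nabla^\varepsilon_\nu e-\tfrac12(\nabla^\varepsilon df)(\nu,\nu)\,e\Big)(x).$$

To prove this, take Kähler normal coordinates $(z_0,z')$ at $x$, with $\partial_{z_0}$ parallel to $\nu$, and a normal holomorphic frame of $E$. On a small polydisc, the kernel $R_u(x,z)$ with respect to Lebesgue measure is
$$(\pi u)^{-n-1}e^{-|z|^2/u}+O(u^{-n}e^{-|z|^2/2u})+O(u^\infty).$$
The region outside the polydisc contributes $O(u^\infty)$. Write $f-f(x)=(z_0-h(z'))\,g(z)$, where $h=O(|z'|^2)$ is holomorphic and $g$ is a unit. Expand $e/g$ to first order at $0$.

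* The Gaussian mean of $|z_0-h|^{-1}$ in $z_0$ is $O(u^{-1/2})$, uniformly in $h$. So the error in the kernel and the quadratic Taylor remainder both contribute $O(u^{1/2})$.
* For the constant term, the mean of $(z_0-h)^{-1}$ in $z_0$ is
$$-\frac{1-e^{-|h|^2/u}}h=-\frac{\bar h}u+O\Big(\frac{|h|^3}{u^2}\Big).$$
The mean of $\bar h$ in $z'$ is zero, and the mean of the error is $O(u)$.
* For the linear term, rescale $z$ by $\sqrt u$. The contribution tends to the Gaussian mean of that term divided by $z_0$. By rotational symmetry this mean is $\partial_{z_0}(e/g)(0)$.

Since $g(0)=\partial_{z_0}f(0)$ and $\partial_{z_0}g(0)=\frac12\partial_{z_0}^2f(0)$, the claim follows.

Let $M_q(t)$ be the Gram matrix of the forms $e_i|_{X_t}$ of degree $q$. Since $\bar\partial e_j=0$, the form $D''(e_j|_{X_t})$ is $v$-exact, and hence orthogonal to harmonic forms. Therefore $\partial_t\langle e_i,e_j\rangle_t=\langle D'e_i,e_j\rangle_t$ near $\Sigma$, which gives
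$$\sum_{\deg e_i=q}c_{i,t}(D'e_i)=\partial_t\log\det M_q.$$
Using the claim, (4), and $\nabla^\varepsilon df\to0$, we obtain
$$\lim_{\varepsilon\to0}\lim_{u\to0}\operatorname{Tr}_s(R_u\kappa_2)=-\frac1\pi\int\varphi_{\bar t}\,\partial_t\sum_q(-1)^q\log\det M_q\,dA.\tag{7}$$

### Step 4. The torsion term

Suppose that $g(u)\sim\sum_{j\ge j_0}u^{j/2}(b_j+b_j'\log u)$ as $u\to0$. Let $\operatorname{LIM}g$ be the constant term at $z=0$ of the meromorphic continuation of $\Gamma(z)^{-1}\int_0^1u^{z-1}g(u)\,du$. This is a fixed linear combination of $b_0$ and $b_0'$. It equals $\lim_{u\to0}g$ when that limit exists.

Let $N$ be the degree operator. We have $[D',\Box_t]=Wv^*+v^*W$ and $[N,W]=W$. Cyclicity of the supertrace gives, for $\operatorname{Re}z\gg0$,
$$\partial_t\zeta(z)=-z\operatorname{Tr}_s\big(N(Wv^*+v^*W)\Box_t^{-z-1}\big)=-z\operatorname{Tr}_s(WH\Box_t^{-z}).$$
Consequently
$$\partial_t(-\zeta'(0))=\operatorname{LIM}\operatorname{Tr}_s(WHe^{-u\Box_t}).$$

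Near $\Sigma$, write the upper right block of $R_u$, in the notation of (3), as
$$\beta\mapsto\int k_u(t,t')\beta(t')\,\varepsilon^{-2}dA(t').$$
The $k_u(t,t')$ are smoothing operators between fibres. Since $\kappa_1(\alpha,\beta)=(0,\varepsilon\varphi_{\bar t}H\alpha)$,
$$\operatorname{Tr}_s(R_u\kappa_1)=\varepsilon^{-1}\int\varphi_{\bar t}\operatorname{Tr}_s(k_u(t,t)H)\,dA.$$

We compute the expansion of the integrand on a closed model manifold. Cover $\Sigma$ by finitely many discs over which the fibration and the bundles are smoothly trivial, with fibre $Y$. For $t_0\in\Sigma$, put $t=t_0+\varepsilon w$ with $|w|<2$.

By (3), $\Box$ becomes an operator on $Y\times\{|w|<2\}$ whose coefficients are smooth in $(\varepsilon,t_0)$, including at $\varepsilon=0$. At $\varepsilon=0$ it is block diagonal, and both blocks equal $\Box_{t_0}-\partial_w\partial_{\bar w}$. Call this operator $L_0$. The upper right block of $\Box$ is
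$$\varepsilon[m^{-1}D',v]=\varepsilon W_{t_0}+O(\varepsilon^2).$$
Let $\rho(w)$ be a cutoff function with values in $[0,1]$, supported in $|w|<2$ and equal to $1$ near $0$. Then
$$L_\varepsilon=L_0+\rho\,(\Box-L_0)$$
is a smooth family of generalized Laplacians on the closed manifold $Y\times(\mathbb C/10\mathbb Z[i])$.

Let $\tilde k_u$ be the upper right block of its heat kernel at $w=w'=0$, regarded as an operator on $Y$. For each fixed small $\varepsilon>0$, locality of the heat expansion gives $\tilde k_u=k_u(t_0,t_0)+O(u^\infty)$ as smooth kernels, uniformly in $t_0$. We need no uniformity in $\varepsilon$ in this comparison.

The heat expansion of $L_\varepsilon$ is uniform in the parameters and can be differentiated in them [BGV, §§2.5, 2.7]. The kernel of $H$ has the classical expansion in homogeneous functions of $y-y'$ and polynomials times $\log|y-y'|$. Substituting $y'=y+\sqrt u\,\eta$ shows that $\operatorname{Tr}_s(\tilde k_uH)$ has an expansion of the type defined above, which can also be differentiated in $(\varepsilon,t_0)$. Thus
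$$\vartheta(\varepsilon,t_0)=\operatorname{LIM}\operatorname{Tr}_s(\tilde k_uH)$$
is smooth, and $\operatorname{LIM}$ commutes with $\partial_\varepsilon$. Since $L_0$ is block diagonal, $\vartheta(0,t_0)=0$.

Let $p_u$ be the heat kernel of $-\partial_w\partial_{\bar w}$ on the torus. Duhamel's formula gives
$$\partial_\varepsilon\tilde k_u|_{\varepsilon=0}=-\int_0^u\Big(\int p_{u-r}(0,w)\rho(w)p_r(w,0)\,dA(w)\Big)e^{-(u-r)\Box_{t_0}}We^{-r\Box_{t_0}}\,dr.$$
The inner integral is $(\pi u)^{-1}+O(u^\infty)$, uniformly in $r$. Since $H$ commutes with $\Box_{t_0}$,
$$\partial_\varepsilon\vartheta(0,t_0)=-\frac1\pi\operatorname{LIM}\operatorname{Tr}_s(WHe^{-u\Box_{t_0}})=-\frac1\pi\,\partial_t(-\zeta'(0))\big|_{t_0}.$$

By (5) and Steps 2 and 3, $\operatorname{Tr}_s(R_u\kappa_1)$ has a limit as $u\to0$. This limit equals its $\operatorname{LIM}$, which is $\varepsilon^{-1}\int\varphi_{\bar t}\,\vartheta(\varepsilon,t)\,dA$. Therefore
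$$\lim_{\varepsilon\to0}\lim_{u\to0}\operatorname{Tr}_s(R_u\kappa_1)=-\frac1\pi\int\varphi_{\bar t}\,\partial_t(-\zeta'(0))\,dA.\tag{8}$$

### Step 5. Conclusion

The $e_i$ define a frame $\sigma'$ of $\lambda(E)$ over $\Delta^*$. It equals $t^l\sigma$ times a unit on $\Delta$. Equations (5)–(8) give
$$l\varphi(0)=\int_X\varphi\operatorname{Td}(\nabla)\operatorname{ch}(E)-\frac1\pi\int\varphi_{\bar t}\,\partial_t\log\|\sigma'\|_Q^2\,dA.$$
The unit contributes nothing, and $-\frac1\pi\int\varphi_{\bar t}\,t^{-1}dA=\varphi(0)$. This proves (2). ∎

## 4. One-parameter families

The next lemma defines a localized Todd class. Classes of this kind also occur in [Y2].

Let $X$ be a manifold of dimension $n+1$, proper and flat over $\Delta$. Let $U,V$ be holomorphic bundles on $X$ of ranks $n$ and $n+1$. Suppose that over $\Delta^*$ there is an exact sequence
$$0\to U\to V\to\mathcal O\to0$$
whose maps are meromorphic along $X_0$.

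Call a pair of $(1,0)$-connections on $U$ and $V$ *compatible* if these maps are parallel outside a compact set, where $\mathcal O$ carries the trivial connection. For such a pair, $\Xi=\operatorname{Td}(V)-\operatorname{Td}(U)$ is a closed, compactly supported form with no term of degree zero.

**Lemma 4.** *The number $b(E)=\int_X\Xi\operatorname{ch}(E)$ is rational and independent of the compatible pair. For every $g\in\mathcal O(\Delta)$,*
$$\int_X g\,\Xi\operatorname{ch}(E)=g(0)\,b(E).$$

*Proof.* For two compatible pairs, the transgression forms of $U$ and $V$ agree outside a compact set. By (T), the integral $\int g\,\Xi\operatorname{ch}(E)$ does not depend on the pair.

Let $Y$ be a smooth modification of the flag bundle of $U$, isomorphic over $\Delta^*$, on which the tautological flag extends to a complete flag of $V$. Let $L_1,\dots,L_n$ be the graded pieces of $U$. Those of $V$ are $L_1(D_1),\dots,L_n(D_n),\mathcal O(D_0)$, where the $D_j$ are divisors lying over $0$.

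Choose a homogeneous rational polynomial $\eta$ in Chern forms of the $L_j$ whose integral over the flag manifold is $1$. Our integral equals $\int_Yg\,\Xi\operatorname{ch}(E)\eta$. By (T) again, we may compute it with any compatible pair on $Y$. Using a partition of unity, choose a pair that preserves both flags. Then
$$\Xi=\sum_j\delta_jP_j.$$
Here $\delta_j$ is the Chern form of a $(1,0)$-connection $\nabla_j$ on $\mathcal O(D_j)$, and $P_j$ is a rational polynomial in first Chern forms of $(1,0)$-connections.

The canonical meromorphic section $1_j$ of $\mathcal O(D_j)$ is parallel outside a compact set. So $\theta_j=\frac i{2\pi}\nabla_j1_j/1_j$ is a compactly supported integrable $(1,0)$-form. By Poincaré–Lelong, $\delta_j=[D_j]+d\theta_j$.

After integration by parts, the term $d\theta_j$ contributes $\pm\int\partial g\wedge\theta_jP_j\operatorname{ch}(E)\eta$. This vanishes, because the holomorphic degree of the integrand exceeds $\dim Y$. What remains is $g(0)\sum_j\int_{D_j}P_j\operatorname{ch}(E)\eta$, and the sum is rational. ∎

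Return to the setting of Section 1. Let $G=\operatorname{Gr}_n(TZ)$, and let $\mathbb U$ be the tautological subbundle on $G$, with the metric induced by $\omega_Z$. Put
$$\Theta_E=[\operatorname{Td}(\mathbb U)\operatorname{ch}(E)]^{(n+1,n+1)}.$$

Assume now that $S=\Delta$ and that the fibres over $\Delta^*$ are smooth. By Hironaka's theorems, blow-ups of $Z\times\Delta$ with compact smooth centres over $0$ give a resolution $q:X\to\mathcal X$ on which the fibrewise Gauss map extends to a holomorphic map $\mathfrak g:X\to G$.

Let $b(E)$ be the number given by Lemma 4 for $U=\mathfrak g^*\mathbb U$ and $V=TX$, with $V\to\mathcal O$ given by $df$. Let $\mathcal C$ be the cone of $\mathcal O_{\mathcal X}\to Rq_*\mathcal O_X$. Its cohomology is supported on the central fibre. Define
$$a(E)=\chi(\mathcal C\otimes E)-b(E)\in\mathbb Q.\tag{9}$$

Both terms depend only on the classes $\operatorname{ch}_k(E)$ with $k\le n$. For $b(E)$, this holds because $\Xi$ is closed, has compact support, and has no term of degree zero. For the first term, Riemann–Roch for complex spaces [Le] expresses $\chi(\mathcal C\otimes E)$ as the pairing of $\operatorname{ch}(E)$ with a homology class of the $n$-dimensional central fibre.

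**Proposition 5.** *Suppose that $dd^c\psi=\Theta_E$ near $\mathfrak g(X_0)$, and put $\Phi(t)=\int_{X_t}\mathfrak g^*\psi$. If $\sigma$ is a frame of the determinant bundle $\lambda(E)$ of $\mathcal X$, then*
$$\log\|\sigma\|_Q^2+\Phi-a(E)\log|t|^2$$
*extends harmonically across $0$.*

*Proof.* The statement does not depend on $\psi$, since $dd^c\Phi=f_*\mathfrak g^*\Theta_E$ as currents. By Lemma 1 and additivity, we may therefore assume that $E$ is a vector bundle. Shrink $\Delta$ as needed.

Let $\sigma_X$ be a frame of the determinant bundle of $q^*E$ for $X\to\Delta$. The triangle defining $\mathcal C$ shows that $\sigma$ equals $t^{\chi(\mathcal C\otimes E)}\sigma_X$ times a unit. By [BGS], the function $F=\log\|\sigma_X\|_Q^2+\Phi$ is harmonic on $\Delta^*$.

Fix a small $r>0$. The blow-up of a Kähler manifold along a compact submanifold has a Kähler form that agrees with the original one outside an arbitrarily small neighbourhood of the exceptional divisor. So $X$ has a Kähler form equal to $\omega_Z+i\,dt\wedge d\bar t$ over $|t|>r/2$. Over that region it defines the given Quillen metric.

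Choose $\nabla$ adapted over $|t|>r/2$. Together with the Chern connection of $U$, it is a compatible pair over the disc $|t|<r$.

Let $\varphi=t^k\rho$, where $k\ge0$ and $\rho\in C_c^\infty(\Delta)$ equals $1$ on $|t|\le r$. Integration by parts gives
$$\int_X\varphi\,\mathfrak g^*\Theta_E=-\frac1\pi\int\varphi_{\bar t}\,\partial_t\Phi\,dA.$$
Proposition 3 and Lemma 4 now yield
$$-\operatorname{Res}_0(t^k\partial_tF)=\frac1\pi\int\varphi_{\bar t}\,\partial_tF\,dA=\int_X t^k\,\Xi\operatorname{ch}(E)=\begin{cases}b(E),&k=0,\\0,&k>0.\end{cases}$$
Hence $\partial_tF+b(E)/t$ is holomorphic at $0$, which proves the proposition. ∎

**Proof of Theorem C.** Take $Z=X$ and repeat the preceding argument. This time apply Proposition 3 on $X$ itself. Pull the right side of (2) back to $\widetilde X$, and use Lemma 4 with $V=q^*TX$. We find that $\log\|\sigma\|_Q^2+\Phi+b(E)\log|t|^2$ extends harmonically.

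The closure of the Gauss lifts of the smooth fibres is flat over $\Delta$. So $\Phi$ is Hölder continuous by Lemma 2.

To compute $b(E)$, use connections that preserve $U\subset V$. Then $\Xi=\operatorname{Td}(U)(\operatorname{Td}(J)-1)$, and $c_1(J)=-[D]$ in compactly supported cohomology. Thus $-b(E)$ is the stated coefficient. ∎

## 5. Arbitrary bases

**Proof of Theorem A.** Let $\mathcal N\subset G\times S$ be the closure of
$$\{(T_xX_s,s):s\in S',\ x\in X_s\}.$$
This is the relative Nash blow-up of $\mathcal X$. It is analytic and proper over $S$. By Hironaka's flattening theorem [Hi] and resolution of singularities, there is a modification $\tau:\widehat S\to S$ with three properties: $\widehat S$ is smooth, $B$ is a simple normal crossings divisor, and the strict transform $\widehat{\mathcal N}\subset G\times\widehat S$ is flat over $\widehat S$. This construction involves neither $E$ nor the metrics.

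Work on a small polydisc in $\widehat S$ on which $B=\{z_1\cdots z_k=0\}$. By Lemma 1, $\Theta_E=dd^c\psi$ on an open set containing all the fibres $\widehat{\mathcal N}_s$ over this polydisc. By Lemma 2, the function
$$\Phi(s)=\int_{[\widehat{\mathcal N}_s]}\psi$$
is Hölder continuous.

The current $dd^c\Phi$ is the direct image of $\Theta_E\wedge[\widehat{\mathcal N}]$. It has order zero, puts no mass on $B$, and equals $\Omega_E$ off $B$. So $\Omega_E$ is locally integrable and $\Omega_E=dd^c\Phi$.

By [BGS], $F=\log\|\sigma\|_Q^2+\Phi$ is pluriharmonic off $B$. Removing the periods of $d^cF$, we can write
$$F=\sum_{j=1}^ka_j\log|z_j|^2+\operatorname{Re}h,$$
with $a_j\in\mathbb R$ and $h$ holomorphic off $B$.

Restrict to a disc in the $z_j$-direction through a point of $B_j$ that lies on no other component. Proposition 5 shows that $a_j$ is the number (9) of this disc, and that $h$ extends holomorphically on the disc. This holds for all such discs, so the Laurent series of $h$ contains no negative powers of any $z_j$. Hence $h$ extends to the polydisc.

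This proves statement 1. The coefficient $a_j$ is locally constant along $B_j$, hence constant. Statement 2 follows from the Poincaré–Lelong formula. Statement 3 follows from the discussion after (9). ∎

**Proof of Theorem B.**

*Part 1.* Here $\Theta_E$ is the pullback of $\operatorname{ch}_{n+1}(E)$ from $Z$. By Lemma 1 we can choose $\psi$ on a neighbourhood of $X_{s_0}$ in $Z$. Then $\Phi(s)=\int_{[X_s]}\psi$ is defined near $s_0$ on $S$ itself. It is a potential of $f_*\operatorname{ch}_{n+1}(E)$, and by Lemma 2 it has exponent $\min(1,2/\mu)$.

By Theorem A, all $a_j(E)$ vanish. The proof of that theorem shows that $F=\tau^*(\log\|\sigma\|_Q^2+\Phi)$ extends pluriharmonically to a neighbourhood of $\tau^{-1}(s_0)$. This fibre is compact, and it is connected because $S$ is normal. So $F$ is constant on it.

At each point of the fibre, write $F=\operatorname{Re}h$, where $h$ is the unique such holomorphic germ that is real at that point. Each germ is constant along the fibre. The germs therefore glue to a holomorphic function near the fibre, and by normality this function descends to $S$. Thus
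$$\log\|\sigma\|_Q^2=\operatorname{Re}h-\Phi$$
near $s_0$, which proves part 1.

*Part 2.* Choose $n+1$ sections of $L$ with no common zero on $X_{s_0}$. Near $X_{s_0}$ they define a map $p$ to $\mathbb P^n$ with $L=p^*\mathcal O(1)$. Let $h_0$ be the pullback of the Fubini–Study metric.

The Koszul complex $K^j=\Lambda^j\mathbb C^{n+1}\otimes\mathcal O(j)$ is exact, and the alternating sum of the $p^*K^j$ is $(-1)^{n+1}\xi$. It therefore defines a frame $\sigma$ of $\lambda(\xi)$ on a full neighbourhood of $s_0$. For the metric $h_0$ and $s\in S'$, the anomaly formula gives
$$\log\|\sigma\|^2_{Q,h_0}=\pm\int_{X_s}\operatorname{Td}(X_s)\,p^*\widetilde{\operatorname{ch}}(K).$$
We may choose $\widetilde{\operatorname{ch}}(K)$ invariant under the unitary group. It is then a polynomial in the Fubini–Study form with constant coefficients. So the integral is a fixed linear combination of the coefficients of the polynomial $k\mapsto\chi(X_s,L^k)$. By flatness, it equals a constant $C$ near $s_0$.

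Write the given metric on $L$ as $h=e^{-\phi}h_0$, and put
$$\psi=\phi\sum_{j=0}^nc_1(L,h)^jc_1(L,h_0)^{n-j}.$$
Since $\operatorname{ch}(\xi)=(e^{c_1(L)}-1)^{n+1}$, the Bott–Chern form of this change of metric begins with $-\psi$, in degree $(n,n)$. The anomaly formula gives
$$\log\|\sigma\|^2_{Q,h}=C-\int_{X_s}\psi .$$
Moreover $dd^c\psi=c_1(L,h)^{n+1}$, because $c_1(L,h_0)^{n+1}=0$. Lemma 2 completes the proof of part 2.

*Part 3.* The first assertion follows from Lemmas 1 and 2, applied to $\omega_Z^{\wedge(n+1)}$.

For optimality, take $Z=\mathbb P^n\times\mathbb P^1$ and $L=\mathcal O(1,1)$ with the standard metric. Consider the family
$$X_t=\mathbb P^n\times\{w^\mu=t\}.$$
The central cycle has multiplicity $\mu$, and $\omega^{WP}$ has the potential $(n+1)\mu\log(1+|t|^{2/\mu})$. Every other potential, including $-\log\|\sigma\|_Q^2$, differs from this one by a harmonic function. For $\mu>2$, no such function is Hölder continuous with exponent larger than $2/\mu$. For $\mu=2$, no such function is differentiable at $0$. ∎
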